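\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}

\title{Quasipolynomial multicut-mimicking networks\\ from minimum cuts alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wahlstr\"om proved that an undirected graph whose terminals have
  total degree $k$ has a set of $k^{O(\log k)}$ edges that contains a
  minimum multiway cut for every partition of the terminals. He also
  gave a randomized algorithm that finds such a set of size
  $k^{O(\alpha\log k)}$ from an $\alpha$-approximation for
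  \textsc{Small Set Expansion}. We give a short, elementary proof of
  this theorem. The proof finds a set of size $k^{O(\log k)}$ in
  deterministic polynomial time, matching for edge cuts the recent
  bound of Eiben, Sharma and Wahlstr\"om. It uses no matroids,
  representative sets, cut-covering lemma or approximation algorithms.
  The only facts taken as known are that Euler tours and minimum
  $s$--$t$ cuts can be found in polynomial time.
\end{abstract}

\section{Introduction}

Cut problems have been a proving ground for \emph{kernelization}, the
study of how far an instance of a hard problem can be shrunk in
polynomial time without changing its answer. A central example is
\textsc{Edge Multiway Cut}, which asks whether the terminals of a
graph can be pairwise disconnected by deleting a given number of edges.
Three terminals already make the problem NP-hard~\cite{DJPSY}. It is
fixed-parameter tractable in the number of deleted edges~\cite{Marx},
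but no kernel of polynomial size is known.

Wahlstr\"om~\cite{W} obtained a kernel of quasipolynomial size from a
structural theorem: a quasipolynomial number of edges suffices to
separate the terminals optimally in every possible way. Although this
statement is only about cuts in graphs, its proof relies on linear
representations of matroids and on approximation algorithms for
\textsc{Small Set Expansion} (SSE). We prove it by counting edges and
moving vertices between the parts of a partition. We begin with the
history of the statement.

\subsection{Mimicking networks and covering sets}

A \emph{terminal network} $(G,T)$ consists of an undirected graph
$G=(V,E)$ and a set $T\subseteq V$. Its \emph{capacity} is
$k=\sum_{t\in T}d(t)$. Given a partition $\cT$ of $T$, a
\emph{multiway cut for $\cT$} is an edge set that meets every path
between terminals in different parts. A \emph{multicut-mimicking
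network} for $(G,T)$ is a network $(G',T)$ in which each partition of
$T$ has the same minimum multiway cut size as in $G$. A
\emph{multicut-covering set} is a set $Z\subseteq E$ that contains a
minimum multiway cut for each partition of $T$.

Partitions into two parts give the mimicking networks of Hagerup et
al.~\cite{HKNR}, which may need size exponential in $|T|$~\cite{KR}.
Much better bounds hold in terms of $k$. After an approximate
construction by Chuzhoy~\cite{Chuzhoy}, Kratsch and
Wahlstr\"om~\cite{KW} proved the \emph{cut-covering lemma}, by which
$O(k^3)$ edges cover all partitions into two parts. They also showed
that $O(k^{r+1})$ edges suffice for any fixed number $r$ of parts.
Their method is to compute representative sets in matroids built from
gammoids. It was recently derandomized by Koana and Kumabe~\cite{KK}.

For an unrestricted number of parts, Wahlstr\"om~\cite{W} combined this
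method with recursion along sparse cuts. Given an
$\alpha$-approximation for SSE, his randomized algorithm finds a
multicut-covering set of size $k^{O(\alpha\log k)}$. In particular a
set of size $k^{O(\log k)}$ exists. With the SSE algorithm of Bansal et
al.~\cite{Bansal} he reached $k^{O(\log^3k)}$ in polynomial time, and
Anand, Lee, Li and Saranurak~\cite{ALLS} lowered this to
$k^{O(\log^2k)}$ through a new approximation for SSE.

\emph{Vertex cuts.} The strongest result is due to Eiben, Sharma and
Wahlstr\"om~\cite{ESW}. They construct multicut-mimicking networks of
size $k^{O(\log k)}$ in deterministic polynomial time, without SSE, and
for the more general case of vertex cuts. We therefore claim no
priority for the bound, for determinism, or for avoiding SSE.

\subsection{Our results}

We give a new proof of the following statement.

\begin{theorem}\label{thm:intro}
  Given a terminal network $(G,T)$ of capacity $k$, one can compute in
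  deterministic polynomial time a set $Z\subseteq E(G)$ of size
  $k^{O(\log k)}$ that contains a minimum multiway cut for every
  partition of $T$.
\end{theorem}

\begin{corollary}\label{cor:intro}
  Every terminal network of capacity $k$ has a multicut-mimicking
  network with $k^{O(\log k)}$ edges, and one can be computed in
  deterministic polynomial time.
\end{corollary}

Since approximation ratios are at least $1$, Theorem~\ref{thm:intro}
implies the main theorem of~\cite{W} for every $\alpha$.
Corollary~\ref{cor:intro} contains both the existential and the
constructive bound of that paper.

The contribution lies in how little the proof needs. As far as we know,
the earlier proofs all draw on representative sets, either directly or
through the cut-covering lemma. Here that machinery is replaced by one
observation. Inside a set of non-terminals with $\kappa$ boundary
edges, all parts but one of an optimal solution are bounded by at most
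$\kappa/2$ edges, and in a suitably chosen set two such cuts are too
small to cross. This exposes a large set of vertices that no solution
needs to split.

\emph{Borrowed ideas.} From~\cite{W} we keep the plan of contracting
one edge at a time, the comparison of the size of a set with the
$\Theta(\log k)$-th power of its boundary, and the consequence that a
solution then has few large parts. Detecting a small cut through a
connected subgraph that it leaves intact is an idea found in Feige and
Mahdian~\cite{FM}; see also~\cite{ALLS}. Lemma~\ref{lem:core} is the
cut-improvement procedure of Lang and Rao~\cite{LR}. Enlarging one part
of an optimal solution is the standard exchange argument for multiway
cuts~\cite{DJPSY,Marx}, and counting edges around the four corners of
two cuts is standard for near-minimum cuts, cf.~\cite{Benczur}. We
prove each of these ingredients in the form we use.

\section{Preliminaries}\label{sec:prelim}

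Graphs may have parallel edges, and loops are always discarded. For
disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between
$A$ and $B$. For $W\subseteq S\subseteq V$, put
\[
  \delta(W)=e(W,V\setminus W),\qquad
  \delta_S(W)=e(W,S\setminus W),\qquad
  \vol(W)=\sum_{v\in W}d(v).
\]
An edge leaving $S$ has only one end in $S$. Hence pairwise disjoint
sets $W_1,\dots,W_p\subseteq S$ satisfy
\begin{equation}\label{eq:sum}
  \sum_{j}\delta(W_j)\le\delta(S)+\sum_{j}\delta_S(W_j).
\end{equation}

Until Section~\ref{sec:complete} we assume that $G$ is connected, that
$|T|\ge2$, and that the capacity is at most $k$. Thus
$2\le|T|\le k$ and $\delta(V\setminus T)\le k$. Every nonempty
$W\subseteq V\setminus T$ has $\delta(W)\ge1$, and we define its
\emph{ratio} as
\[
  \rho(W)=\vol(W)/\delta(W).
\]
We also fix
\[
  K=2k\ge4 \qquad\text{and}\qquad
  c=\lceil 7\log_{6/5}K\rceil=O(\log k).
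\]

\subsection{Multiway cuts and contraction}

An \emph{extension} of a partition $\cT=(T_1,\dots,T_r)$ of $T$ is a
partition $(V_1,\dots,V_r)$ of $V$ with $T_i\subseteq V_i$ for all $i$.
Its \emph{cut} consists of the edges between different parts, and it is
\emph{optimal} if no extension of $\cT$ has a smaller cut. The cut of
an extension is a multiway cut for $\cT$. Conversely, every multiway
cut $X$ contains the cut of an extension: assign each component of
$G-X$ to the part of its terminals, or to $V_1$ if it has none. So the
minimum multiway cuts are exactly the cuts of optimal extensions.

\begin{definition}
  A set $U\subseteq V\setminus T$ is \emph{contractible} if every
  partition of $T$ has an optimal extension in which $U$ lies within
  one part.
\end{definition}

\begin{proposition}\label{prop:contract}
  Let $f$ be an edge with both ends in a contractible set. For every
  partition $\cT$ of $T$, each minimum multiway cut for $\cT$ in the
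  contracted graph $G/f$ is also one in $G$.
\end{proposition}
\begin{proof}
  The extensions in $G/f$ correspond, with the same cuts, to the
  extensions in $G$ that keep the ends of $f$ together. One of the
  latter is optimal in $G$.
\end{proof}

\subsection{Graph separation algorithms}

We need two subroutines. The first supplies a short list of sets from
which to start minimum cut computations.

\begin{lemma}\label{lem:tour}
  In polynomial time one can compute a family $\cI$ of nonempty vertex
  sets such that every nonempty $W\subseteq V\setminus T$ contains
  some $I\in\cI$ with $\vol(I)\ge\vol(W)/\delta(W)$.
\end{lemma}
\begin{proof}
  Double every edge and take an Euler tour. This is a cyclic sequence
  of $2|E|$ positions, of which each vertex $v$ occupies $d(v)$. Let
  $\cI$ consist of the vertex sets of the $O(|E|^2)$ nonempty runs of
  consecutive positions. The tour enters $W$ exactly $\delta(W)$
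  times, so the $\vol(W)$ positions occupied by $W$ form $\delta(W)$
  runs. The longest has at least $\vol(W)/\delta(W)$ positions, and
  the volume of its vertex set is at least this number.
\end{proof}

Call a nonempty set $U\subseteq V\setminus T$ a \emph{core} if no
subset has a larger ratio, that is, if $\vol(W)\le\rho(U)\delta(W)$ for
all $W\subseteq U$.

\begin{lemma}\label{lem:core}
  Given a nonempty $R\subseteq V\setminus T$, one can compute in
  polynomial time a core $U\subseteq R$ with $\rho(U)\ge\rho(R)$.
\end{lemma}
\begin{proof}
  Start with $U=R$, and minimize $\rho(U)\delta(W)+\vol(U\setminus W)$
  over $W\subseteq U$. This is a minimum cut problem: give each edge
  capacity $\rho(U)$, merge $V\setminus U$ into a sink, and join a new
  source to each $v\in U$ with capacity $d(v)$. If the minimum is at
  least $\vol(U)$, then $U$ is a core. Otherwise the minimizer is a
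  nonempty proper subset of larger ratio, and we repeat with it in
  place of $U$.
\end{proof}

\section{Multicut-covering sets}

By Proposition~\ref{prop:contract}, our task is to find, in any large
enough network, a contractible set that contains an edge. Cores are
good candidates. We will see that a core which lies almost entirely in
one part of an optimal extension can be moved into that part for free.

We first pass to a core $S$ in which every subset of significant volume
has nearly as many boundary edges as $S$ itself. Up to a small error,
an optimal extension divides $S$ into just two pieces, along a cut of
at most $\delta(S)/2$ edges. There are two pictures to keep in mind.
If $S$ is well connected, such a cut can only chip off a small piece,
and $S$ itself is contractible. If $S$ is a long tube, it can be cut in
the middle, and we take a short piece $R$ at one end. A cut that stays
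away from $R$ lets us move a core of $R$ into one part. A cut through
$R$ leaves the rest of the tube whole, and lets us move all of $S$ into
one part. The proof treats the two pictures together.

\subsection{Local replacement}

Moving non-terminals between parts turns an extension into another
extension of the same partition. The next two lemmas are our only uses
of optimality.

\begin{lemma}\label{lem:absorb}
  Let $(V_1,\dots,V_r)$ be an optimal extension and let $U$ be a core
  with $\vol(U\setminus V_i)<\rho(U)$. Then moving all of $U$ into
  $V_i$ gives an optimal extension.
\end{lemma}
\begin{proof}
  Let $W=U\cap V_i$ and $D=U\setminus V_i$. Since $U$ is a core,
  \[
    \rho(U)\delta(W)\ge\vol(W)>\vol(U)-\rho(U)=\rho(U)(\delta(U)-1).
  \]
  By integrality $\delta(W)\ge\delta(U)$. Subtracting
  $e(W,V\setminus U)$ from both sides gives
  $e(D,W)\ge e(D,V\setminus U)$. The move removes from the cut all
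  edges between $D$ and $W$, and it can add only edges between $D$ and
  $V\setminus U$.
\end{proof}

\begin{lemma}\label{lem:half}
  Let $(V_1,\dots,V_r)$ be an optimal extension, let
  $S\subseteq V\setminus T$, and put $C_i=V_i\cap S$. Then
  $\delta_S(C_i)+\delta_S(C_j)\le\delta(S)$ whenever $i\ne j$.
\end{lemma}
\begin{proof}
  Let $x$ be the number of cut edges with both ends in $S$, and let
  $b=e(C_i,V\setminus S)$. Moving $S\setminus C_i$ into $V_i$ removes
  at least $x$ edges from the cut and adds at most $\delta(S)-b$.
  Moving $C_i$ into $V_j$ instead removes at least $e(C_i,C_j)$ edges
  and adds at most $b$. Neither move can shrink the cut, so
  \[
    \delta_S(C_i)+\delta_S(C_j)\le x+e(C_i,C_j)\le(\delta(S)-b)+b.
    \qedhere
  \]
\end{proof}

\subsection{Finding a dense set}

\begin{definition}
  A core $S$ is \emph{dense} if $\delta(S)\le k$ and every
  $W\subseteq S$ with $\vol(W)\ge\rho(S)/K^5$ has
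  $\delta(W)>\frac56\delta(S)$.
\end{definition}

\begin{lemma}\label{lem:find}
  If $|E|\ge K^{c+7}$, then a dense core $S$ with $\rho(S)\ge K^5$ can
  be computed in polynomial time.
\end{lemma}
\begin{proof}
  Note that $\vol(V\setminus T)\ge2|E|-k\ge K^{c+7}$. In particular,
  some member of $\cI$ avoids $T$. For each such $I$, use a minimum
  cut to find a set $S_I$ with $I\subseteq S_I\subseteq V\setminus T$
  and $\delta(S_I)$ as small as possible. Among these sets let $S_0$
  maximize $\vol(S_I)/\delta(S_I)^c$. We have
  $\delta(S_0)\le\delta(V\setminus T)\le k$. Let $S\subseteq S_0$ be
  the core given by Lemma~\ref{lem:core}. It has no larger volume and
  no smaller ratio than $S_0$, so
  \[
    \delta(S)\le\delta(S_0)\le k
    \qquad\text{and}\qquad
    \vol(S_0)\le k\rho(S).
  \]

  Consider any nonempty $W\subseteq V\setminus T$ with
  $\delta(W)\le k$, and take $I\subseteq W$ from Lemma~\ref{lem:tour}.
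  Then $\vol(S_I)\ge\vol(W)/k$ and $\delta(S_I)\le\delta(W)$. By the
  choice of $S_0$,
  \begin{equation}\label{eq:dense}
    \vol(W)\le k\vol(S_I)
    \le k\vol(S_0)\Bigl(\frac{\delta(S_I)}{\delta(S_0)}\Bigr)^{c}
    < K^2\rho(S)\Bigl(\frac{\delta(W)}{\delta(S)}\Bigr)^{c}.
  \end{equation}
  If $\delta(W)\le\frac56\delta(S)$, this gives $\vol(W)<\rho(S)/K^5$,
  because $(5/6)^c\le K^{-7}$. Hence $S$ is dense. For
  $W=V\setminus T$, inequality~\eqref{eq:dense} gives
  $K^{c+7}\le K^{c+2}\rho(S)$, so $\rho(S)\ge K^5$.
\end{proof}

\subsection{The dense case}\label{sec:dense}

Throughout this subsection $S$ is a dense core, and
\[
  \kappa=\delta(S),\qquad h=\rho(S)/K^5.
\]
Our goal is the following lemma, whose proof needs two preparatory
steps.

\begin{lemma}\label{lem:main}
  Given $S$, one can compute in polynomial time a nonempty
  contractible set $U\subseteq S$ with $\rho(U)\ge Kh$.
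\end{lemma}

Call a set $W\subseteq S$ \emph{heavy} if $\vol(W)\ge h$, and
\emph{thin} if $\delta_S(W)\le\kappa/2$. By density, every heavy set
has $\delta(W)>\frac56\kappa$. The complement in $S$ of a thin set is
thin. We measure how much a set $C$ splits a set $W$ by
\[
  \sigma_C(W)=\min\{\vol(W\cap C),\ \vol(W\setminus C)\}.
\]
The first step says that two thin sets cannot cross substantially.

\begin{lemma}\label{lem:cross}
  If $C$ and $R$ are thin and $\sigma_C(R)\ge h$, then
  $\sigma_C(S\setminus R)<h$.
\end{lemma}
\begin{proof}
  Otherwise $C$ and $R$ divide $S$ into four heavy sets
  $W_1,\dots,W_4$. At most $\delta_S(C)+\delta_S(R)\le\kappa$ edges
  run between these sets, so $\sum_j\delta(W_j)\le3\kappa$
  by~\eqref{eq:sum}. But heaviness gives
  $\sum_j\delta(W_j)>\frac{10}{3}\kappa$.
\end{proof}

The second step finds the end of the tube, or returns $S$ if there is
no tube.

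\begin{lemma}\label{lem:end}
  In polynomial time one can compute a thin set $R$ such that
  $\vol(R)\ge K^2h$, and $\sigma_C(R)<K^3h$ for every thin set $C$.
\end{lemma}
\begin{proof}
  We build a list of thin sets, starting with $S$. For every two
  disjoint sets $I,J\in\cI$ that lie in $S$ and each have volume at
  least $K^2h$, compute a minimum cut between $I$ and $J$ in $G[S]$.
  If it has at most $\kappa/2$ edges, add both of its sides to the
  list. All listed sets have volume at least $K^2h$; for $S$ this
  holds because $\vol(S)\ge\rho(S)=K^5h$. Let $R$ be a listed set of
  minimum volume.

  Suppose that $\sigma_C(R)\ge K^3h$ for a thin set $C$. In $G$, each
  of $R\cap C$ and $R\setminus C$ has at most
  $\kappa+\delta_S(R)+\delta_S(C)\le K$ boundary edges. By
  Lemma~\ref{lem:tour} they contain members $I$ and $J$ of $\cI$,
  respectively, of volume at least $K^2h$. The thin set $C$ separates
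  $I$ from $J$, so the list contains two sets $D$ and $S\setminus D$
  that separate them as well. Then $\sigma_D(R)\ge h$, and
  Lemma~\ref{lem:cross} gives $\sigma_D(S\setminus R)<h$. After
  exchanging $D$ and $S\setminus D$ if necessary, we have
  \[
    \vol(D\setminus R)<h\le\vol(R\setminus D).
  \]
  Thus $\vol(D)<\vol(R)$, contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  Take $R$ from Lemma~\ref{lem:end} and a core $U\subseteq R$ from
  Lemma~\ref{lem:core}. Since $\delta(R)\le\frac32\kappa\le K$,
  \begin{equation}\label{eq:U}
    \rho(U)\ge\vol(R)/K\ge Kh.
  \end{equation}
  To show that $U$ is contractible, fix a partition of $T$ and an
  optimal extension $(V_1,\dots,V_r)$ of it. We may assume $r\ge2$.
  Put $C_i=V_i\cap S$.

  At most two of the sets $C_i$ are heavy. Indeed, for any three of
  them, adding Lemma~\ref{lem:half} over the three pairs shows that
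  their $\delta_S$-values total at most $\frac32\kappa$.
  By~\eqref{eq:sum} their $\delta$-values total at most
  $\frac52\kappa$, so one of these is at most $\frac56\kappa$.

  Number the parts so that none of $C_3,\dots,C_r$ is heavy. These
  sets have total volume at most $kh$, as $r\le k$. By
  Lemma~\ref{lem:half} one of $C_1$ and $C_2$ is thin, say $C=C_1$.
  For $W\subseteq S$ we have $\vol(W\setminus V_1)=\vol(W\setminus C)$
  and $\vol(W\setminus V_2)\le\vol(W\cap C)+kh$. Therefore
  \begin{equation}\label{eq:miss}
    \min_i\,\vol(W\setminus V_i)\le\sigma_C(W)+kh
    \qquad\text{for all }W\subseteq S.
  \end{equation}

  \emph{Case 1: $\sigma_C(R)+kh<\rho(U)$.} By~\eqref{eq:miss}, some
  $i$ has $\vol(U\setminus V_i)\le\vol(R\setminus V_i)<\rho(U)$.
  Lemma~\ref{lem:absorb} gives an optimal extension with $U$ in one
  part.

  \emph{Case 2: $\sigma_C(R)+kh\ge\rho(U)$.} By~\eqref{eq:U} we have
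  $\sigma_C(R)\ge(K-k)h\ge h$, so $\sigma_C(S\setminus R)<h$ by
  Lemma~\ref{lem:cross}. Moreover $R$ is small: by~\eqref{eq:U} and
  Lemma~\ref{lem:end},
  \[
    \vol(R)\le K\rho(U)\le K(\sigma_C(R)+kh)<(K^4+Kk)h.
  \]
  Using $K\ge4$, we obtain
  \[
    \sigma_C(S)+kh\le\sigma_C(S\setminus R)+\vol(R)+kh
    <(1+K^4+Kk+k)h\le K^5h=\rho(S).
  \]
  By~\eqref{eq:miss}, Lemma~\ref{lem:absorb} now applies to the core
  $S$. It gives an optimal extension with all of $S$, and hence $U$,
  in one part.
\end{proof}

\subsection{Completing the result}\label{sec:complete}

We now drop the standing assumptions of Section~\ref{sec:prelim}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  A multiway cut is minimum exactly when it is minimum within each
  connected component of $G$. Components with at most one terminal
  need no edges, and there are at most $k$ others, each of capacity at
  most $k$. It therefore suffices to treat a connected graph with at
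  least two terminals, and to take the union of the resulting sets.

  While $|E|\ge K^{c+7}$, apply Lemma~\ref{lem:find} to get a dense
  core $S$ with $h=\rho(S)/K^5\ge1$. Lemma~\ref{lem:main} then gives a
  contractible set $U$ with $\rho(U)\ge K>1$. This means that
  $\vol(U)>\delta(U)$, so some edge has both ends in $U$. Contract
  that edge. The graph stays connected, and since both ends are
  non-terminals, the terminals and their degrees are unchanged.

  Each round takes polynomial time and removes at least one edge. Let
  $Z$ be the set of edges that remain at the end. Then
  $|Z|<K^{c+7}=k^{O(\log k)}$. By Proposition~\ref{prop:contract}, for
  every partition of $T$, a minimum multiway cut in the final graph is
  a minimum multiway cut in the original graph, and it lies in $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
  Take the union of the final graphs in the preceding proof, and add
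  each remaining terminal as an isolated vertex. By
  Proposition~\ref{prop:contract}, all minimum multiway cut sizes are
  preserved.
\end{proof}

\emph{Remark.} As observed in~\cite{W}, this also covers arbitrary sets
of terminal pairs to be separated. An edge set separates the given
pairs exactly when it is a multiway cut for some partition of $T$ that
splits every pair. Minimizing over such partitions shows that $Z$
contains a minimum multicut for the pairs, and that the mimicking
network preserves its size.

\section{Discussion}

We have obtained multicut-covering sets of size $k^{O(\log k)}$ from
Euler tours and minimum cut computations. The kernels in~\cite{W} are
derived from the covering theorem by separate reductions, so
Theorem~\ref{thm:intro} can be used in its place there.

The argument does not replace the earlier methods in all their uses. It
does not recover the polynomial bounds of~\cite{KW} for a fixed number
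of parts. It also counts edges in an essential way, and we make no
claim about the vertex cuts treated in~\cite{ESW}.

The logarithm in the exponent has a single source.
Section~\ref{sec:dense} needs sets whose volume is smaller than that of
$S$ by a polynomial factor to keep five sixths of its boundary size,
and Lemma~\ref{lem:find} achieves this by taking $(6/5)^c\ge K^7$. All
other losses are polynomial in $k$. Whether multicut-covering sets of
polynomial size always exist remains open.

\begin{thebibliography}{99}

\bibitem{ALLS}
A.~Anand, E.~Lee, J.~Li and T.~Saranurak.
Approximating small sparse cuts.
In \emph{STOC}, 2024. arXiv:2403.08983.

\bibitem{Bansal}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan,
J.~Naor and R.~Schwartz.
Min-max graph partitioning and small set expansion.
\emph{SIAM J. Comput.} 43(2), 2014.

\bibitem{Benczur}
A.~A. Bencz\'ur.
A representation of cuts within 6/5 times the edge connectivity with
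applications. In \emph{FOCS}, 1995.

\bibitem{Chuzhoy}
J.~Chuzhoy.
On vertex sparsifiers with Steiner nodes. In \emph{STOC}, 2012.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and
M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM J. Comput.} 23(4), 1994.

\bibitem{ESW}
E.~Eiben, R.~Sharma and M.~Wahlstr\"om.
Quasi-polynomial-sized vertex multicut-mimicking networks and
kernelization for Vertex Multiway Cut. arXiv:2611.07880, 2026.

\bibitem{FM}
U.~Feige and M.~Mahdian.
Finding small balanced separators. In \emph{STOC}, 2006.

\bibitem{HKNR}
T.~Hagerup, J.~Katajainen, N.~Nishimura and P.~Ragde.
Characterizing multiterminal flow networks and computing flows in
networks of small treewidth.
\emph{J. Comput. Syst. Sci.} 57(3), 1998.

\bibitem{KK}
T.~Koana and S.~Kumabe.
A deterministic polynomial kernel for Odd Cycle Transversal.
arXiv:2609.29141, 2026.

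\bibitem{KW}
S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: New tools for
kernelization. \emph{J. ACM} 67(3), 2020.

\bibitem{KR}
R.~Krauthgamer and I.~Rika.
Mimicking networks and succinct representations of terminal cuts.
In \emph{SODA}, 2013.

\bibitem{LR}
K.~Lang and S.~Rao.
A flow-based method for improving the expansion or conductance of
graph cuts. In \emph{IPCO}, 2004.

\bibitem{Marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.} 351(3), 2006.

\bibitem{W}
M.~Wahlstr\"om.
Quasipolynomial multicut-mimicking networks and kernels for multiway
cut problems. \emph{ACM Trans. Algorithms} 18(2), 2022.
arXiv:2002.08825.

\end{thebibliography}

\end{document}
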